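\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\tH}{\widetilde H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}

\title{The complexity of Cohen-Macaulay and bi-Cohen-Macaulay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over every field, it is PSPACE-complete to decide whether a graph is Cohen-Macaulay. This remains true for perfect graphs of bounded chromatic number and for inseparable graphs. Recognizing Gorenstein graphs and bounding the regularity of an edge ideal are PSPACE-complete as well. In contrast, one can decide in polynomial time whether a monomial ideal of arbitrary degree has a linear resolution, and whether a squarefree one is bi-Cohen-Macaulay.
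\end{abstract}

\maketitle

\section*{Introduction}

A finite simple graph $G$ is called {\em Cohen-Macaulay} (CM) over a field $K$ if its edge ideal $I_G$ is a Cohen-Macaulay ideal. These graphs were introduced by Villarreal \cite{V}, and describing them is one of the oldest problems on edge ideals. The answer is known for bipartite graphs \cite{HH}, chordal graphs \cite{HHZ} and graphs of girth at least five \cite{HMT}. Herzog and Rahimi \cite{HR} studied the {\em bi-CM} graphs, for which the Alexander dual of $I_G$ is CM too, a notion due to Fl{\o}ystad and Vatne \cite{FV}. They showed that, up to separation, these graphs correspond to trees. For CM graphs in general they considered a classification to be out of reach.

The purpose of this paper is to turn this opinion into a theorem, and to explain why the bi-CM property behaves differently. Our main result, Theorem~\ref{main}, says that {\em over every field the recognition of CM graphs is PSPACE-complete}. In other words, it is exactly as hard as the hardest problems solvable with polynomial memory. The same holds for Gorenstein graphs. For the CM property it does not help to pass to inseparable models. Nor does it help to assume that the graph is perfect and $k$-partite, for a certain fixed $k$, although for $k=2$ there is the simple description of \cite{HH}.

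It follows that, unless NP $=$ PSPACE, neither the CM property nor its failure can always be certified by polynomial size data checkable in polynomial time, such as a matching, an ordering of the vertices or a forbidden subgraph. We also prove, without any unproved hypothesis, that no sentence quantifying over vertices and sets of vertices characterizes the CM graphs.

The reason usually given for the difficulty of the classification is that barycentric subdivision turns every simplicial complex into the independence complex of a graph, see \cite{HHZ}. This yields no lower bound, because the CM property of a complex given by its faces can be tested in polynomial time. Among the known lower bounds, unmixedness of graphs is coNP-complete \cite{CS}, the regularity of edge ideals is NP-hard \cite{W}, and shellability is NP-complete \cite{GPPTW}. The closest earlier work concerns a single homology group of an arbitrary flag complex. Deciding its vanishing is NP-hard \cite{AS}, and in characteristic zero it is $\mathrm{QMA}_1$-hard by Crichigno and Kohler \cite{CK} and PSPACE-complete by Rudolph \cite{R}. From \cite{CK} we take the idea of realizing a tensor product as the homology of a join, and of imposing local relations on it. These results do not address the CM property, which restricts the homology of exponentially many links at once. Our task is to build complexes all of whose proper links are CM, whatever the outcome of the computation they encode. To our knowledge the complexity of the CM and Gorenstein properties of graphs has not been determined before.

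In Section~\ref{prelim} we treat the Alexander dual side. Theorem~\ref{linear} characterizes the monomial ideals with linear resolution, and the CM ones among them, by a test which runs in polynomial time in all degrees. It adapts Cartan's test for involutivity (see Serre's letter in \cite{GS}) and the criterion of Bayer and Stillman \cite{BS}. Thus the CM property of a simplicial complex is easy to decide from its facets, but PSPACE-complete to decide from its minimal nonfaces.

Section~\ref{machines} provides the PSPACE-complete problem from which we start, namely whether a machine halts from all of its configurations. In Section~\ref{posets} we attach to a machine a poset of bounded width which is CM exactly when this happens. In Section~\ref{manifolds} we attach to it a flag manifold which is a homology sphere exactly when this happens. The main theorem is deduced in Section~\ref{final}.

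\section{Preliminaries and a characterization of bi-Cohen-Macaulay ideals}
\label{prelim}

Throughout, $K$ is a fixed field and homology has coefficients in $K$. The complex $\{\emptyset\}$ has $\tH_{-1}=K$. For a graph $G$ on $[n]$, the ideal $I_G\subset S=K[x_1,\ldots,x_n]$ is the Stanley-Reisner ideal of the complex $\Delta_G$ of independent sets of $G$. The complexes of the form $\Delta_G$ are the {\em flag} complexes, those whose faces are the cliques of their $1$-skeleton. A flag complex is always specified by its graph.

We use the following facts on a simplicial complex $\Delta$, see \cite[Chapter 5]{BH}. By Reisner's criterion, $\Delta$ is CM if and only if $\tH_i(\lk F)=0$ for all $F\in\Delta$ and $i<\dim\lk F$. If in addition each of these links has one-dimensional top homology, then $\Delta$ is Gorenstein. By Hochster's formula,
\[
\beta_{ij}(K[\Delta])=\sum_{|W|=j}\dim_K\tH_{j-i-1}(\Delta_W),
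\]
where $\Delta_W$ is the subcomplex induced on $W$. By the Eagon-Reiner theorem \cite{ER}, a squarefree monomial ideal is CM if and only if its Alexander dual has a linear resolution. Hence it is bi-CM if and only if it is CM and has a linear resolution.

For complexity theory we refer to \cite{P}. Hardness is meant with respect to polynomial time many-one reductions. The invariants considered here depend only on the characteristic of $K$, so we may compute in the prime field or in an extension of it.

\begin{Proposition}
\label{upper}
The graded Betti numbers of $S/I_G$ can be computed from $G$ in polynomial space. In particular, this holds for the regularity and the projective dimension, and for the CM and Gorenstein properties.
\end{Proposition}

\begin{proof}
By Hochster's formula we need the ranks of boundary matrices of size at most $N=2^n$. Their entries are $0,\pm1$ and can be computed on demand in polynomial time. Rank over a prime field is computable by uniform circuits of depth polynomial in $\log N$ \cite{M}, and hence in space polynomial in $\log N$. The dimension of $S/I_G$ is found by running through all subsets of $[n]$.
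\end{proof}

Now let $I\subset S$ be minimally generated by $m$ monomials of degree $d\geq1$. After extending $K$, choose distinct $t_1,\ldots,t_n\in K$, and set
\[
\ell_j=\sum_{i=1}^n t_i^{j-1}x_i,\qquad M_j=I/(\ell_1,\ldots,\ell_j)I,\qquad a_j=\dim_K(M_j)_{d+1}.
\]

\begin{Theorem}
\label{linear}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I$ has a linear resolution;
\item[(b)] $I$ has linear relations, and $\dim_K I_{d+2}=a_0+a_1+\cdots+a_{n-1}$.
\end{enumerate}
Suppose that they hold. Let $e$ be the least $j<n$ with $a_j-a_{j+1}<m$, or $e=n$ if there is none. Then $I$ is CM if and only if $m=\binom{n-e+d}{d}$.
\end{Theorem}

\begin{proof}
Let $U_j$ be the kernel of $\ell_{j+1}$ on $M_j$. We first show that $U_j$ has finite length. The module $I$ has a filtration whose factors are shifts of polynomial rings in subsets of the variables. On such a ring, $\ell_1,\ldots,\ell_{j+1}$ is a regular sequence or generates the maximal ideal, by the Vandermonde determinant. Hence $H_1(\ell_1,\ldots,\ell_{j+1};I)$ has finite length, and $U_j$ is a quotient of it up to shift. By \cite[Proposition 1.2]{CH} it follows that
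\begin{equation}
\label{regeq}
\reg M_j=\max\{\reg U_j,\ \reg M_{j+1}\}.
\end{equation}
Moreover, $\dim(M_j)_{d+2}-\dim(M_{j+1})_{d+2}=a_j-\dim(U_j)_{d+1}$, and $M_n$ is concentrated in degree $d$. Summing over $j$, we see that the equality in (b) holds if and only if $(U_j)_{d+1}=0$ for all $j$.

(a)$\Rightarrow$(b): By (\ref{regeq}) we have $\reg U_j\leq d$ for all $j$, so $(U_j)_{d+1}=0$.

(b)$\Rightarrow$(a): We prove $\reg M_j\leq d$ by descending induction on $j$, the case $j=n$ being clear. Let $T=S/(\ell_1,\ldots,\ell_j)$, $\ell=\ell_{j+1}$ and $\bar T=T/(\ell)$. There is an exact sequence $0\to Z\to F\to M_j\to0$ with $F=T(-d)^m$ and $Z$ generated in degree $d+1$. Reduction modulo $\ell$ gives
\[
0\to U_j(-1)\to Z/\ell Z\to \bar Z\to 0,\qquad \bar Z=\Ker(F/\ell F\to M_{j+1}).
\]
Since $\reg M_{j+1}\leq d$, the module $\Tor_1^{\bar T}(\bar Z,K)$ vanishes in degrees $>d+2$. Hence $U_j$ is generated in degrees $\leq d+1$. As $(U_j)_{d+1}=0$, it is concentrated in degree $d$, and (\ref{regeq}) completes the induction.

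Under these conditions $\dim_K U_j=m-(a_j-a_{j+1})$. Therefore $\depth I=e$, and $p=\projdim S/I$ equals $n-e+1$. We now argue as in \cite[Proposition 1.1]{HR}, with $K$ infinite. Modulo a maximal $S/I$-regular sequence of linear forms, $I$ becomes an ideal $J$ in $p$ variables with $m$ generators and a $d$-linear resolution. The ideal $I$ is CM if and only if $J$ is primary to the maximal ideal. Since $\reg J=d$, this means that $J$ contains all forms of degree $d$, that is, $m=\binom{p+d-1}{d}$.
\end{proof}

\begin{Corollary}
\label{poly}
One can decide in polynomial time, with no bound on degree or dimension,
\begin{enumerate}
\item[(a)] whether a monomial ideal, given by its generators, has a linear resolution;
\item[(b)] whether a squarefree monomial ideal, given by its generators, is bi-CM;
\item[(c)] whether a simplicial complex, given by its facets, is CM.
\end{enumerate}
\end{Corollary}

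\begin{proof}
We may assume that all minimal generators have the same degree $d$. By \cite{BHZ}, $I$ has linear relations if and only if any two generators $u,v$ are joined by a sequence of generators dividing $\lcm(u,v)$ in which consecutive terms have a least common multiple of degree $d+1$. This is a connectivity test. The spaces $I_{d+1}$ and $I_{d+2}$ contain at most $nm$ and $n^2m$ monomials. Each $a_j$ is found from the rank of a matrix of size at most $nm$, with entries $0$ and $t_i^k$, $k<n$. We take $t_i=i$ in characteristic zero, and work in the smallest finite field with at least $n$ elements otherwise. This proves (a) and (b), and (c) follows from (a) by the Eagon-Reiner theorem.
\end{proof}

\section{Mortal machines}
\label{machines}

A {\em machine} $\cM$ of length $n\geq2$ consists of a finite set $Q$ of states, a finite alphabet $\Theta$, and for each $i\in[n]$ a partial map
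\[
\tau_i\colon Q\times\Theta\to Q\times\Theta\times\{-1,0,1\}.
\]
A {\em configuration} is a triple $c=(q,i,w)\in Q\times[n]\times\Theta^n$. If $\tau_i(q,w_i)=(q',\theta',\epsilon)$, then the successor $\psi(c)$ has state $q'$, position $i+\epsilon$, and $w_i$ replaced by $\theta'$. We require that $i+\epsilon\in[n]$. If $\tau_i(q,w_i)$ is undefined, then $c$ is {\em halting}. We call $\cM$ {\em mortal} if every configuration leads to a halting one.

\begin{Lemma}
\label{cycles}
Let $\psi$ be a partial map from a finite set $C$ to itself. Extend it linearly to $K^C$, sending $e_c$ to $0$ if $\psi(c)$ is undefined. Then the kernel and the cokernel of $1-\psi$ both have dimension equal to the number of periodic orbits of $\psi$.
\end{Lemma}

\begin{proof}
Each connected component of the graph with edges $\{c,\psi(c)\}$ contains either one point where $\psi$ is undefined or one periodic orbit, and not both. The cokernel has a basis indexed by the components of the second kind. The kernel has the same dimension.
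\end{proof}

Fix a finite alphabet $\Omega$ with $s\geq2$ letters, a letter $\top\in\Omega$, and a rule $\delta\colon\Omega'\times\Omega\times\Omega'\to\Omega$, where $\Omega'=\Omega\cup\{\#\}$. For $x\in\Omega^n$ let $\delta(x)$ be the word with letters $\delta(x_{i-1},x_i,x_{i+1})$, where $x_0=x_{n+1}=\#$. We say that $x$ is {\em accepted} if some $\delta^t(x)$, $t\geq0$, contains $\top$. A deterministic one-tape Turing machine which stays on the cells of its input is described by such a rule. One of these Turing machines decides quantified Boolean formulas. So there is a fixed triple $(\Omega,\delta,\top)$ for which acceptance is PSPACE-complete, see \cite[Chapter 19]{P}.

The next statement is a version of a standard clocking argument.

\begin{Proposition}
\label{mortal}
There are sets $Q$ and $\Theta$, depending only on $\Omega$, and for each $x\in\Omega^n$, $n\geq2$, a machine $\cM(x)$ of length $n$ which is mortal if and only if $x$ is accepted. Its map $\tau_i$ depends only on $x_i$ and on whether $i=1$, $i=n$ or neither.
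\end{Proposition}

\begin{proof}
Let $\Theta=\Omega'\times\Omega\times\{0,\ldots,s-1\}$. The second entries of the cells form a word $y$. The third entries are the digits of a counter in base $s$, with the lowest digit on the left. The states are $(\rightarrow,a,\epsilon)$, $(\leftarrow,b)$ and $\rho$, where $a,b\in\Omega'$ and $\epsilon\in\{0,1\}$. On cell $i$ with content $(u,\sigma,z)$ the machine acts as follows.
\begin{itemize}
\item In state $(\rightarrow,a,\epsilon)$ it halts if $\sigma=\top$. Otherwise write $z+\epsilon=\epsilon's+z'$ with $0\leq z'<s$. The machine writes $(a,\sigma,z')$. If $i<n$, it moves right in state $(\rightarrow,\sigma,\epsilon')$. If $i=n$, it stays, and enters $(\leftarrow,\#)$ if $\epsilon'=0$ and $\rho$ if $\epsilon'=1$.
\item In state $(\leftarrow,b)$ it writes $(u,\delta(u,\sigma,b),z)$. If $i>1$, it moves left in state $(\leftarrow,\sigma)$.
\item In state $\rho$ it writes $(\#,x_i,0)$. If $i>1$, it moves left in state $\rho$.
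\end{itemize}
In the last two cases, if $i=1$, it stays and enters $(\rightarrow,\#,1)$. We then say that a {\em round} begins.

From any configuration the machine halts or begins a round within $2n$ steps. During a round it halts if $y$ contains $\top$. Otherwise it replaces $y$ by $\delta(y)$ and increases the counter by one, unless the counter was $s^n-1$, in which case it resets $y$ to $x$ and the counter to $0$. So every run halts or reaches a round with $y=x$ and counter $0$. From there the machine inspects $\delta^t(x)$ for $0\leq t<s^n$ before the next reset, and these words form the whole orbit of $x$. Hence all runs halt if $x$ is accepted. If it is not, the run from such a round never halts.
\end{proof}

\section{The poset attached to a machine}
\label{posets}

We identify a finite poset $P$ with its order complex. This is the independence complex of the {\em incomparability graph} $G(P)$. Such graphs are perfect, and by Dilworth's theorem the chromatic number of $G(P)$ is the {\em width} of $P$, the largest size of an antichain.

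We say that $P$ is {\em graded with $r$ levels} if all maximal chains have $r$ elements. The {\em level} $\lambda(x)\in[r]$ is then the position of $x$ in any maximal chain through it. We call such a poset {\em spherical} if $\tH_i(P)=0$ for $i\neq r-1$. The empty poset is spherical with $0$ levels. The {\em intervals} of $P$ are $P$ itself and the subposets $P_{<y}$, $P_{>x}$ and $(x,y)$. We use the following standard facts, see \cite{B}.
\begin{enumerate}
\item[(P1)] A graded poset is CM if and only if all its intervals are spherical.
\item[(P2)] If $\pi\colon P\to P$ is order preserving and idempotent with $\pi(x)\geq x$ for all $x$, then $\pi\colon P\to\pi(P)$ is a homotopy equivalence.
\item[(P3)] If $Y$ is a set of maximal elements of $P$, then $H_i(P,P\setminus Y)\cong\bigoplus_{z\in Y}\tH_{i-1}(P_{<z})$, and the connecting map is induced by the inclusions $P_{<z}\subset P\setminus Y$.
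\item[(P4)] The ordinal sum $P\oplus P'$, in which $P$ lies below $P'$, corresponds to the join. It is CM if $P$ and $P'$ are, and its top homology is naturally the tensor product of theirs.
\end{enumerate}

Let $P_0,P_1,P_2,R_1,R_2$ be CM posets with $n\geq2$ levels, and let
\[
P_1\xleftarrow{\ g_1\ }R_1\xrightarrow{\ f_1\ }P_0\xleftarrow{\ f_2\ }R_2\xrightarrow{\ g_2\ }P_2
\]
be maps preserving order and level. For $t=0,1,2$ let $C_t$ be a copy of $P_t$, with the identity map $C_t\to P_t$. We call these seven maps the {\em arrows}, the $P_t$ the {\em upper pieces}, and the $R_i$ and $C_t$ the {\em lower pieces}.

Let $\Pi$ be the disjoint union of the eight pieces, each with its own order, and with the additional relations $x<y$ whenever $\varphi\colon L\to P$ is an arrow, $x\in L$, $y\in P$ and $\varphi(x)\leq y$. This is the usual poset model of the homotopy colimit of the diagram. The copies $C_t$ do not change its homotopy type, but they correct its links.

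\begin{Lemma}
\label{glue}
Suppose that on $\tH_{n-1}$ each $f_i$ induces an isomorphism and each $g_i$ a surjection, and set $W_i=f_{i*}(\Ker g_{i*})$. Then $\Pi$ is graded with $n+1$ levels, and it is CM if and only if $W_1+W_2=\tH_{n-1}(P_0)$.
\end{Lemma}

\begin{proof}
Let $\lambda$ denote levels within the pieces. Give $x$ the level $\lambda(x)$ if it lies in a lower piece, and $\lambda(x)+1$ otherwise. A cover relation between different pieces has the form $x<\varphi(x)$, so all cover relations raise the level by one. Minimal elements lie in lower pieces, because of the $C_t$, and maximal elements lie in upper pieces. Hence $\Pi$ is graded with $n+1$ levels.

We claim that all intervals other than $\Pi$ are spherical. An interval between two elements of the same piece, below an element of a lower piece, or above an element of an upper piece is an interval of that piece. Three cases remain.

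{\em Case 1: $J=(x,y)$, where $\varphi\colon L\to P$ is an arrow, $x\in L$ and $y\in P$.} Then $J$ has $l=\lambda(y)-\lambda(x)$ levels, and we may assume $l>0$. The set $Y=\{z\in L: z>x,\ \varphi(z)=y\}$ consists of maximal elements of $J$. Applying $\varphi$ to the elements of $L$ retracts $J\setminus Y$ onto $[\varphi(x),y)\subset P$, which has a least element. By (P2), $J\setminus Y$ is acyclic. For $z\in Y$, the poset $J_{<z}$ is the interval $(x,z)$ of $L$, which is spherical with $l-1$ levels. By (P3), $J$ is spherical.

{\em Case 2: $J=\Pi_{<y}$, where $y$ lies in an upper piece $P$.} Then $J$ has $l=\lambda(y)$ levels. Let $Y$ be the set of elements which are sent to $y$ by an arrow. They are maximal in $J$, and the arrows ending in $P$ retract $J\setminus Y$ onto $P_{<y}$. The posets $P_{<y}$ and $J_{<z}$, $z\in Y$, are spherical with $l-1$ levels. By (P2) and (P3), $\tH_i(J)=0$ for $i<l-2$, and $\tH_{l-2}(J)$ is the cokernel of
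\[
\bigoplus_{z\in Y}\tH_{l-2}(J_{<z})\longrightarrow\tH_{l-2}(P_{<y}).
\]
One element $z\in Y$ is the copy of $y$, and on its summand the map is an isomorphism. So $J$ is spherical.

{\em Case 3: $J=\Pi_{>x}$, where $x$ lies in a lower piece $L$.} For each arrow $\varphi\colon L\to P$, the subposet $L_{>x}\cup P_{\geq\varphi(x)}$ is acyclic by (P2). If $L=C_t$, this subposet is $J$. If $L=R_i$, the complex $J$ is the union of two such subcomplexes meeting in $L_{>x}$. Since $L_{>x}$ is spherical with one level less than $J$, the Mayer-Vietoris sequence shows that $J$ is spherical. This proves the claim.

It remains to compute the homology of $\Pi$. Let $\Pi_t$ be the union of $P_t$ and the lower pieces with an arrow to $P_t$. It retracts onto $P_t$ by (P2). Every chain of $\Pi$ lies in some $\Pi_t$. Moreover, $\Pi_0\cap\Pi_i=R_i$ for $i=1,2$, and $\Pi_1\cap\Pi_2=\emptyset$. Two Mayer-Vietoris sequences show that $\tH_j(\Pi)=0$ for $j<n-1$, and that $\tH_{n-1}(\Pi)$ is the cokernel of
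\[
\tH_{n-1}(R_1)\oplus\tH_{n-1}(R_2)\longrightarrow\bigoplus_{t=0}^2\tH_{n-1}(P_t),
\]
where $(u_1,u_2)\mapsto(f_{1*}u_1+f_{2*}u_2,\,-g_{1*}u_1,\,-g_{2*}u_2)$. As the $g_{i*}$ are surjective, this cokernel is $\tH_{n-1}(P_0)/(W_1+W_2)$. Now apply (P1).
\end{proof}

For a finite set $A$, let $A^+=A\cup\{o\}$ be the antichain with one extra element. The space $\tH_0(A^+)$ has the basis $e_a=a-o$, $a\in A$, and we set $e_o=0$. The poset $A^+\oplus B^+$ is a complete bipartite graph. Its first homology has the basis
\[
e_a\otimes e_b=[a,b]-[a,o]-[o,b]+[o,o]\qquad(a\in A,\ b\in B),
\]
where in each bracket the lower element is written first.

\begin{Lemma}
\label{gate}
Let $\gamma\colon A\times A\to D^+$ be any map. There are a CM poset $R$ with two levels and $2(|A|^2+|A|+1)$ elements, and maps
\[
A^+\oplus A^+\xleftarrow{\ f\ }R\xrightarrow{\ g\ }D^+\oplus\{1\}^+
\]
preserving order and level, such that $f_*$ is an isomorphism on $\tH_1$ and
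\[
g_*f_*^{-1}(e_a\otimes e_b)=-e_{\gamma(a,b)}\otimes e_1.
\]
\end{Lemma}

\begin{proof}
For all $a,b\in A$, replace the relation $a<b$ of $A^+\oplus A^+$ by a zigzag $a<p>p'<b$ with two new elements. The result $R$ is a connected graph, hence CM. Let $f$ fix the old elements, and set $f(p)=b$ and $f(p')=a$. Let $g$ send each old element to the element $o$ of its level, and set $g(p)=1$ and $g(p')=\gamma(a,b)$. The cycles
\[
[a,p]-[p',p]+[p',b]-[a,o]-[o,b]+[o,o]
\]
form a basis of $\tH_1(R)$. Such a cycle is sent to $e_a\otimes e_b$ by $f$, and to $-e_{\gamma(a,b)}\otimes e_1$ by $g$.
\end{proof}

Now let $\cM$ be a machine of length $n$. We encode its steps as a rewriting system on words, in the customary way. Let $A=\Theta\times(\{\sL,\sR\}\sqcup Q)$, and call the second entry of a letter its {\em marker}. A word in $A^n$ is {\em legal} if its markers read $\sL^{i-1}q\,\sR^{n-i}$ for some $q\in Q$ and $i\in[n]$. We identify legal words with configurations.

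Let $j\in[n-1]$, and think of a pair $ab\in A^2$ as standing in positions $j,j+1$. We call it {\em dead at $j$} if one of the following holds:
\begin{enumerate}
\item[(i)] its markers are not of the form $\sL\sL$, $\sL q$, $q\sR$ or $\sR\sR$;
\item[(ii)] $j=1$ and $a$ has marker $\sR$, or $j=n-1$ and $b$ has marker $\sL$;
\item[(iii)] it has a letter $(\theta,q)$ in a position $i$ for which $\tau_i(q,\theta)$ is undefined.
\end{enumerate}
A {\em move at $j$} is a replacement $ab\to a'b'$ which describes a step of $\cM$ whose old and new positions both lie in $\{j,j+1\}$. Both sides of a move have markers of the form $\sL q$ or $q\sR$.

Let $D_j$ be the set of those classes of the equivalence relation on $A^2$ generated by the moves at $j$ which contain no pair dead at $j$. Let $\gamma_j\colon A^2\to D_j^+$ send a pair to its class if that class belongs to $D_j$, and to $o$ otherwise.

Let $P_0$ be the ordinal sum of $n$ copies of $A^+$. For each odd $j\in[n-1]$, replace the summands in positions $j,j+1$ by the poset $R$ which Lemma~\ref{gate} provides for $\gamma_j$, and call the result $R_1$. Replacing them by $D_j^+\oplus\{1\}^+$ instead gives $P_1$. The maps of Lemma~\ref{gate}, together with the identity on a summand which is left over, define $f_1$ and $g_1$. The even $j$ give $R_2$, $P_2$, $f_2$ and $g_2$ in the same way. We write $\Pi(\cM)$ for the resulting poset $\Pi$.

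\begin{Theorem}
\label{posetthm}
The poset $\Pi(\cM)$ is graded with $n+1$ levels, has width at most $16(|A|^2+|A|+1)$, and can be constructed in polynomial time. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\cM$ is mortal;
\item[(b)] $\Pi(\cM)$ is CM over $K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Each of the eight pieces is an ordinal sum of posets with at most $2(|A|^2+|A|+1)$ elements. This gives the bound on the width and on the time. By (P4) and Lemma~\ref{gate}, the hypotheses of Lemma~\ref{glue} hold.

Let $V=\tH_0(A^+)$. Then $\tH_{n-1}(P_0)=V^{\otimes n}$ has a basis $e_w$ indexed by the words $w\in A^n$. The kernel $N_j\subset V\otimes V$ of the surjection $e_a\otimes e_b\mapsto e_{\gamma_j(a,b)}$ is spanned by the $e_a\otimes e_b$ with $ab$ dead at $j$, and by the $e_a\otimes e_b-e_{a'}\otimes e_{b'}$ with $ab\to a'b'$ a move at $j$. The kernel of a tensor product of surjections is the sum of the kernels of the factors, each tensored with the remaining spaces. Hence
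\[
W_1+W_2=\sum_{j=1}^{n-1}V^{\otimes(j-1)}\otimes N_j\otimes V^{\otimes(n-j-1)}.
\]

A word is illegal if and only if it contains a pair satisfying (i) or (ii). A move takes legal words to legal words and illegal words to illegal words. Every step of $\cM$ is a move at some $j$. Therefore $W_1+W_2$ is spanned by the $e_w$ with $w$ illegal, the $e_c$ with $c$ a halting configuration, and the $e_c-e_{\psi(c)}$ for the other configurations $c$. So $V^{\otimes n}/(W_1+W_2)$ is the cokernel of $1-\psi$. By Lemma~\ref{cycles} it vanishes if and only if $\cM$ is mortal, and Lemma~\ref{glue} finishes the proof.
\end{proof}

\section{The manifold attached to a machine}
\label{manifolds}

To reach the Gorenstein property we first construct a flag complex which is acyclic exactly for mortal machines. We then thicken it to a manifold.

\begin{Proposition}
\label{acyclic}
From a machine $\cM$ of length $n$ one can construct in polynomial time a flag complex $\Gamma$ of dimension $n+1$ with the following property. If $\cM$ is mortal, then $\Gamma$ is acyclic, and otherwise $\tH_{n+1}(\Gamma)\neq0$.
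\end{Proposition}

\begin{proof}
We slow $\cM$ down so that each step changes only one thing. Let $B$ consist of the pairs $(q,i)\in Q\times[n]$ and of the triples $(q,i,\theta)$ for which $\tau_i(q,\theta)$ is defined. For $\beta\in B$, let $i(\beta)$ be its second entry. We define a partial map $\psi'$ on the pairs $(\beta,w)\in B\times\Theta^n$.
\begin{itemize}
\item Let $\beta=(q,i)$. If $\tau_i(q,w_i)$ is defined, then $\psi'$ changes $\beta$ to $(q,i,w_i)$. Otherwise $\psi'$ is undefined.
\item Let $\beta=(q,i,\theta)$ and $\tau_i(q,\theta)=(q',\theta',\epsilon)$. If $w_i\neq\theta'$, then $\psi'$ changes $w_i$ to $\theta'$. Otherwise it changes $\beta$ to $(q',i+\epsilon)$.
\end{itemize}
Every orbit of $\psi'$ reaches a configuration of $\cM$ within two steps, and from there it follows the run of $\cM$. So $\psi'$ has a periodic orbit if and only if $\cM$ is not mortal.

Let $X$ be the join of $B^+$ and $n$ copies of $\Theta^+$. Its reduced homology is concentrated in degree $n$, with basis $e_c$, $c\in B\times\Theta^n$. The action of $\psi'$ on $(\beta,w)$ is determined by the pair $r=(\beta,\theta)$, where $\theta=w_{i(\beta)}$. For each $r\in B\times\Theta$ let $X_r$ be the induced subcomplex of $X$ in which $B^+$ and the $i(\beta)$-th copy of $\Theta^+$ are cut down to
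\[
\begin{array}{ll}
\{\beta,\beta'\}\text{ and }\{\theta,o\}, & \text{if $\psi'$ changes $\beta$ to $\beta'$},\\
\{\beta,o\}\text{ and }\{\theta,\theta'\}, & \text{if $\psi'$ changes $\theta$ to $\theta'$},\\
\{\beta,o\}\text{ and }\{\theta,o\}, & \text{if $\psi'$ is undefined}.
\end{array}
\]
The reduced homology of $X_r$ is concentrated in degree $n$. It has a basis consisting of the cycles $(1-\psi')e_c$, where $c$ runs through the $(\beta,w)$ with $w_{i(\beta)}=\theta$.

Let $\Gamma$ be obtained from $X$ by attaching a cone over each $X_r$, each with its own new apex. It is flag, since $X$ is flag, the $X_r$ are induced, and the apexes are pairwise nonadjacent. The relative homology of $(\Gamma,X)$ is $\bigoplus_r\tH_n(X_r)$, in degree $n+1$, and in the above bases the connecting map is $1-\psi'$. So $\tH_{n+1}(\Gamma)$ and $\tH_n(\Gamma)$ are the kernel and the cokernel of $1-\psi'$, and all other reduced homology vanishes. Now apply Lemma~\ref{cycles}.
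\end{proof}

The next construction is the classical boundary of a regular neighborhood \cite[Chapter 3]{RS}. The point is that it has a flag triangulation with few vertices.

\begin{Theorem}
\label{thicken}
From a flag complex $\Gamma$ with $N\geq2$ vertices one can construct in polynomial time a flag triangulation $\Lambda$ of a closed $(N-1)$-manifold, with $O(N^3)$ vertices, such that the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is acyclic over $K$;
\item[(b)] $\Lambda$ is Gorenstein over $K$;
\item[(c)] $\Lambda$ is CM over $K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Z$ be the vertex set of $\Gamma$. Regard $Z$ as a face of the boundary of the cross-polytope with $N+1$ pairs of opposite vertices, which is a flag $N$-sphere. One after the other, subdivide the edges $\{z,z'\}\subset Z$ which do not belong to $\Gamma$. Subdividing an edge preserves flagness \cite{LN}. On the $1$-skeleton it deletes that edge and adds a vertex adjacent to $z$, $z'$ and their common neighbors. We obtain a flag PL $N$-sphere $\Sigma$ with $O(N^2)$ vertices and with $\Sigma_Z=\Gamma$.

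Let $W$ be the set of the remaining vertices of $\Sigma$, and order $Z$ and $W$ linearly. The vertices of $\Lambda$ are the pairs $(z,w)\in Z\times W$ which form an edge of $\Sigma$. Its faces are the chains in the product order whose coordinates together form a face of $\Sigma$. Both conditions can be checked on pairs of vertices, so $\Lambda$ is flag. It is the staircase triangulation of the union of the products $|\sigma|\times|\tau|$, where $\emptyset\neq\sigma\subset Z$, $\emptyset\neq\tau\subset W$ and $\sigma\cup\tau\in\Sigma$. In particular, it is pure of dimension $N-1$.

Let $h\colon|\Sigma|\to[0,1]$ be linear on faces, with value $0$ on $Z$ and $1$ on $W$. Then $|\Lambda|\cong h^{-1}(1/2)$ is the boundary of a regular neighborhood of $\Gamma$, and so is a closed manifold. Moreover, $h^{-1}((0,1))\cong|\Lambda|\times(0,1)$ is open in the sphere. Thus $\Lambda$ has the local homology of $\mathbb R^{N-1}$, which means that the link of every nonempty face has the homology of a sphere of its dimension.

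The open sets $h^{-1}([0,1))$ and $h^{-1}((0,1])$ cover $|\Sigma|$ and deformation retract onto $\Gamma$ and $\Sigma_W$. This gives the exact sequence
\[
\tH_{i+1}(\Sigma)\to\tH_i(\Lambda)\to\tH_i(\Gamma)\oplus\tH_i(\Sigma_W)\to\tH_i(\Sigma).
\]

(a)$\Rightarrow$(b): By Alexander duality $\Sigma_W$ is acyclic too. Hence $\tH_i(\Lambda)\cong\tH_{i+1}(\Sigma)$ for all $i$, and $\Lambda$ is Gorenstein.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a): For $i\leq N-2$ we have $\tH_i(\Lambda)=0=\tH_i(\Sigma)$, and so $\tH_i(\Gamma)=0$. A complex with $N$ vertices has no reduced homology in higher degrees.
\end{proof}

\section{The complexity of Cohen-Macaulay and Gorenstein graphs}
\label{final}

Let $G$ be a graph without isolated vertices. Recall from \cite{HR} that a {\em separation} of $G$ is a graph $G'$ without isolated vertices from which $G$ arises by identifying two vertices $i$ and $i'$, where $x_i-x_{i'}$ is a non-zerodivisor modulo $I_{G'}$. In this situation $G$ is CM if and only if $G'$ is. By \cite[Theorem 3.1]{ABHL}, $G$ is inseparable if and only if for each vertex the complement of the graph induced on its neighborhood is connected.

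We can now prove the main result.

\begin{Theorem}
\label{main}
There is an integer $k$ such that, for every field $K$, each of the following problems is PSPACE-complete.
\begin{enumerate}
\item[(a)] Decide whether a graph is CM over $K$. This holds even for the incomparability graphs of graded posets of width at most $k$, which are unmixed, perfect and $k$-partite.
\item[(b)] Decide whether an inseparable $k$-partite graph is CM over $K$.
\item[(c)] Decide whether a graph is Gorenstein over $K$. This holds even for graphs whose independence complex triangulates a closed manifold.
\item[(d)] Given $G$ and $r$, decide whether $\reg S/I_G\leq r$.
\item[(e)] Given $G$ and $r$, decide whether $\projdim S/I_G\leq r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
All five problems lie in PSPACE by Proposition~\ref{upper}. Fix $(\Omega,\delta,\top)$ with a PSPACE-complete acceptance problem. For a word $x$ of length $n\geq2$, let $\cM=\cM(x)$ be the machine of Proposition~\ref{mortal}. The set $A$ of Section~\ref{posets} does not depend on $x$, and we put $k=16(|A|^2+|A|+1)$.

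(a) By Theorem~\ref{posetthm}, the graph $G=G(\Pi(\cM))$ is CM if and only if $x$ is accepted.

(b) Start with the graph of (a), after removing any isolated vertices. Suppose it is separable. Then we can find in polynomial time a vertex $i$ and a partition of its neighborhood into nonempty sets $N_1$ and $N_2$ such that all of $N_1$ is adjacent to all of $N_2$. Replace $i$ by two vertices $i$ and $i'$ with neighborhoods $N_1$ and $N_2$. A minimal vertex cover containing both $i$ and $i'$ would miss a vertex of $N_1$ and a vertex of $N_2$, and so would miss the edge between them. Hence $x_i-x_{i'}$ lies in no associated prime, and we have a separation. It is again $k$-partite. It has the same number of edges, one more vertex, and no isolated vertex. So we reach an inseparable graph after at most $2|E(G)|$ steps, and it is CM if and only if $G$ is.

(c) Apply Theorem~\ref{thicken} to the complex $\Gamma$ of Proposition~\ref{acyclic}.

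(d) We have $\dim\Gamma=n+1$, and $\tH_{n+1}$ of a subcomplex injects into $\tH_{n+1}(\Gamma)$. By Hochster's formula, $\reg K[\Gamma]\leq n+1$ if and only if $\tH_{n+1}(\Gamma)=0$, that is, if and only if $x$ is accepted.

(e) The graph of (a) is CM if and only if $\projdim S/I_G\leq|\Pi(\cM)|-(n+1)$.
\end{proof}

None of the reductions depends on $K$. The graphs produced in (a) are CM over all fields or over none, so the difficulty is unrelated to the dependence of the CM property on the characteristic.

A sentence of {\em second order logic} on graphs may quantify over vertices and over relations between vertices, for example over matchings and orderings. It is {\em monadic} if the only relations quantified over are sets of vertices. We refer to \cite{L} for these notions and for the two theorems of logic used below.

\begin{Corollary}
\label{noclass}
Let $K$ be any field.
\begin{enumerate}
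\item[(a)] If the class of CM graphs over $K$ or its complement lies in NP, then $\mathrm{NP}=\mathrm{PSPACE}$.
\item[(b)] If a second order sentence characterizes the CM graphs over $K$, then the polynomial hierarchy equals PSPACE, and so collapses.
\item[(c)] No monadic second order sentence characterizes the CM graphs over $K$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (a) follows from Theorem~\ref{main}, since PSPACE is closed under complements. So does (b), since by Stockmeyer's theorem second order properties lie in the polynomial hierarchy.

(c) Choose $(\Omega,\delta,\top)$ so that the accepted words do not form a regular language. A Turing machine recognizing $\{a^mb^m: m\geq1\}$ on the cells of its input provides such a triple. Assign to each element of $\Pi(\cM(x))$ the position $j$ at which its ordinal summand begins. The elements with position $j$ can be named by labels from a finite set which does not depend on $x$. Which labels occur depends only on the letters $x_j,x_{j+1}$, on the parity of $j$, and on whether $j$ equals $1$, $n-1$ or $n$. Consider two elements with positions $j$ and $j'$. If $|j-j'|\leq1$, their comparability depends only on their labels and on these data for $j$ and $j'$. Otherwise it depends only on their pieces and on the sign of $j-j'$.

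Hence a monadic second order sentence about $G(\Pi(\cM(x)))$ translates into one about the word $x$, each set of vertices being replaced by one set of positions for each label. If such a sentence characterized the CM graphs, then by Theorem~\ref{posetthm} its translation would define the accepted words of length at least two. By B\"uchi's theorem they would form a regular language, a contradiction.
\end{proof}

We have made no attempt to minimize $k$. By \cite{HH} it cannot be $2$ unless $\mathrm{P}=\mathrm{PSPACE}$. We do not know the complexity of the CM property for tripartite graphs, or for graphs of bounded degree.

\end{document}
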